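# The multilinear Marcinkiewicz–Zygmund problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents $1\le p,q_1,\dots,q_m,r\le\infty$ for which every bounded $m$-linear operator $T:L_{q_1}\times\dots\times L_{q_m}\to L_p$ satisfies
$$\Big\|\Big(\sum_{j_1,\dots,j_m}|T(f^1_{j_1},\dots,f^m_{j_m})|^r\Big)^{1/r}\Big\|_p\le C\,\|T\|\prod_{i=1}^m\Big\|\Big(\sum_j|f^i_j|^r\Big)^{1/r}\Big\|_{q_i}.$$
This settles both cases left open by Carando, Mazzitelli and Ombrosi. For $2<r<p<\max q_i$ the inequality fails exactly when at least two of the $q_i$ are $\ge p$, although its linear version is true. The best constant for $n$ functions then grows like a power of $\log n$, whose exponent we compute. For $p=\infty$ the answer is an explicit condition which extends the Bohnenblust–Hille exponent.

## Introduction

Marcinkiewicz and Zygmund [MZ] showed that operators between Lebesgue spaces act boundedly on $\ell_2$-valued functions, and for certain other $r$ on $\ell_r$-valued functions. For operators of several variables this leads to the following question.

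**Marcinkiewicz–Zygmund problem:** *For which $p,r\in[1,\infty]$ and $\vec q=(q_1,\dots,q_m)\in[1,\infty]^m$ is there a constant $C$ such that*
$$\Big\|\Big(\sum_{j_1,\dots,j_m=1}^n|T(f^1_{j_1},\dots,f^m_{j_m})|^r\Big)^{1/r}\Big\|_p\le C\,\|T\|\prod_{i=1}^m\Big\|\Big(\sum_{j=1}^n|f^i_j|^r\Big)^{1/r}\Big\|_{q_i}$$
*for all bounded $m$-linear $T:L_{q_1}(\mu_1)\times\dots\times L_{q_m}(\mu_m)\to L_p(\nu)$, all $n$ and all $f^i_j\in L_{q_i}(\mu_i)$?*

Let $k^{(n)}_{\vec q,p}(r)$ be the best constant for fixed $n$ and arbitrary measures, and put $k_{\vec q,p}(r)=\sup_n k^{(n)}_{\vec q,p}(r)$.

For $m=1$ the complete answer is due to Defant and Junge [DJ]. The constant $k_{q,p}(r)$ is finite precisely in the following cases:

- $r=2$, or $q=1$, or $p=\infty$;
- $q\le p$ and $\min(q,2)\le r\le\max(p,2)$;
- $p<q<r<2$, or $2<r<p<q$.

For general $m$, the case $r=2$ was proved by Grafakos and Martell [GM] and by Bombal, Pérez-García and Villanueva [BPV]. The general problem was studied in [CMO]. With $q_{\max}=\max_i q_i$, the classification obtained there reads as follows.

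**Theorem 1 (Carando, Mazzitelli, Ombrosi).** *Let $p<\infty$, and exclude the range $2<r<p<q_{\max}$. Then $k_{\vec q,p}(r)$ is finite if and only if the linear constant $k_{q_{\max},p}(r)$ is finite.*

Two ranges are left open in [CMO], see the comment after Theorem 1.3 and Remark 1.8 there. The first is $2<r<p<q_{\max}$. Here the linear theory predicts the wrong answer, and the second largest exponent decides.

**Theorem 2.** *Let $2<r<p<q_{\max}$. The following conditions are equivalent.*

*i) $k_{\vec q,p}(r)<\infty$.*

*ii) Exactly one index $i$ satisfies $q_i\ge p$.*

In particular, suppose that $m\ge2$, $p<\infty$ and $1/p=\sum_i1/q_i$, which is the usual relation in harmonic analysis. By Theorems 1 and 2, the inequality then holds for all operators only when $r=2$.

The failure in Theorem 2 is logarithmic, and we can identify the exponent.

**Theorem 3.** *Let $2<r<p<q_{\max}$ and put*
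$$\kappa=\min\big\{\#\{i:q_i>p\},\ \#\{i:q_i\ge p\}-1\big\},\qquad \gamma=\kappa\,\frac{(p-1)(r-2)}{r(p-2)} .$$
*There are constants $c,C>0$ such that for all large $n$*
$$c\,(\log n)^\gamma\le k^{(n)}_{\vec q,p}(r)\le C\,(\log n)^\gamma\log\log n .$$
*The factor $\log\log n$ can be omitted if $\kappa=0$ or if some $q_i$ equals $p$.*

Condition ii) means $\kappa=0$, so Theorem 3 contains Theorem 2.

The second open range is $p=\infty$, $r<\min(q_{\max},2)$. A necessary condition was found in [CMO, Proposition 1.7]. It turns out to be sufficient when all $q_i$ are equal. The general answer is the following.

**Theorem 4.** *Let $\bar q_i=\min(q_i,2)$ and*
$$\tau_i=\frac{1/r-1/\bar q_i}{1-1/\bar q_i}\quad\text{if }\bar q_i>r,\qquad \tau_i=0\quad\text{otherwise}.$$
*Then $k_{\vec q,\infty}(r)<\infty$ if and only if $\tau_1+\dots+\tau_m\le1$.*

Theorems 1, 2 and 4 together answer the problem for all exponents. For $q_1=\dots=q_m=\infty$ the last condition becomes $r\ge 2m/(m+1)$. The Bohnenblust–Hille inequality is the special case in which the $f^i_j$ are unit vectors.

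Section 1 contains the upper estimates, which rest on iteration and on interpolation of mixed norms. In section 2 we construct the operators which give the lower estimates.

## Preliminaries

Scalars are real and measures are $\sigma$-finite. The conjugate exponent of $p$ is $p'$. The letters $c,C$ denote positive constants which depend only on $m$ and the exponents $p,\vec q,r$.

For $f=(f_j)_1^n$ we write $\|f\|_{q,r}$ for the norm in $L_q(\ell_r^n)$. Given families $f^1,\dots,f^m$, we denote by $Tf$ the array $(T(f^1_{j_1},\dots,f^m_{j_m}))_{j_1,\dots,j_m}$.

Simple functions are dense in $L_q$, also for $q=\infty$. Hence in upper estimates we may assume that each $\mu_i$ lives on a finite set. In particular $L_q^*=L_{q'}$ for all $q$. For $p=\infty$ it suffices to consider scalar-valued forms, because
$$\|(u_j)\|_{\infty,r}=\sup_{\|\phi\|_1\le1}\Big\|\Big(\int u_j\phi\Big)_j\Big\|_{\ell_r}.$$

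For $\vec r=(r_1,\dots,r_m)$ let $\ell_{\vec r}=\ell^n_{r_1}(\ell^n_{r_2}(\cdots\ell^n_{r_m}))$, so that the first index is the outermost one. We denote by $N_T(\vec r)$ the best constant in
$$\|Tf\|_{L_p(\ell_{\vec r})}\le N_T(\vec r)\prod_i\|f^i\|_{q_i,r_i}.$$
We need three known facts. The first is the case $r=2$ of the problem [GM, BPV]: for all $p,q_i\in[1,\infty]$,
$$k_{\vec q,p}(2)<\infty. \tag{$*$}$$

The second is multilinear complex interpolation [BL, Theorems 4.4.1 and 5.1.2]. Let $p<\infty$, or let $T$ be scalar-valued. If $1/\vec r=\sum_a\theta_a/\vec r^{\,(a)}$ coordinatewise, with $\theta_a\ge0$ and $\sum_a\theta_a=1$, then
$$N_T(\vec r)\le2^m\prod_aN_T(\vec r^{\,(a)})^{\theta_a}. \tag{$**$}$$
The factor $2^m$ comes from splitting complex functions into real and imaginary parts.

The third is a formula from [DJ], also stated in [CMO, Theorems 1.1 and 1.2]. For $2\le u<s<\infty$ and every $q$,
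$$k_{q,s}(u)\le k_{\infty,s}(u)=\frac{c_{u',s'}}{c_{u',1}},\qquad c_{t,v}^{\,v}=\frac{2^v\,\Gamma(\frac{1+v}2)\,\Gamma(1-\frac vt)}{\sqrt\pi\ \Gamma(1-\frac v2)} .$$
Here $c_{t,v}$ is the $L_v$-norm of a standard symmetric $t$-stable variable. For $1\le v<t\le2$ one has $c_{t,v}^{\,v}\le4/(1-v/t)$ and $c_{t,1}\ge1$. Since $1-s'/u'\ge 1/u-1/s$, it follows that
$$k_{q,s}(u)\le4\Big(\frac1u-\frac1s\Big)^{-1/s'}. \tag{${*}{*}{*}$}$$

## 1. Vector-valued extensions and mixed norms

We first reduce the multilinear constants to linear ones. The argument combines the proofs of [CMO, Propositions 1.4 and 1.5]. What matters for us is that one variable keeps the original range space $L_p$.

**Lemma 1.1.** *For $1\le s\le p<\infty$,*
$$k^{(n)}_{\vec q,p}(s)\le k^{(n)}_{q_m,p}(s)\prod_{i<m}k^{(n)}_{q_i,s}(s).$$

**Proof:** We use induction on $m$, the case $m=1$ being trivial. Given $T$ and $f^1,\dots,f^m$, choose $w\ge0$ with $\|w\|_{(p/s)'}\le1$ and
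$$\|Tf\|_{L_p(\ell_s)}^s=\int w\,\|Tf\|_{\ell_s}^s\,d\nu .$$
Define an $(m-1)$-linear operator with values in the $L_s$-space $L_s(\nu;\ell_s^n)$ by
$$S(F^1,\dots,F^{m-1})=\big(w^{1/s}\,T(F^1,\dots,F^{m-1},f^m_j)\big)_{j=1}^n .$$
Hölder's inequality and the linear inequality in the last variable give
$$\|S\|\le k^{(n)}_{q_m,p}(s)\,\|T\|\,\|f^m\|_{q_m,s}.$$
By the choice of $w$, the $L_s(\ell_s)$-norm of the array $(S(f^1_{j_1},\dots,f^{m-1}_{j_{m-1}}))$ equals $\|Tf\|_{L_p(\ell_s)}$. Now apply the induction hypothesis to $S$, with $p=s$. $\square$

**Lemma 1.2.** *Let $2<r\le s<\infty$ and $1/\log n\le1/2-1/r$. Then $k^{(n)}_{q,s}(s)\le1$ for $q\le s$, and $k^{(n)}_{q,s}(s)\le4e(\log n)^{1/s'}$ for every $q$.*

**Proof:** For $q\le s$, Minkowski's inequality gives $(\sum_j\|f_j\|_q^s)^{1/s}\le\|f\|_{q,s}$, and the first assertion follows. For the second, define $u\ge2$ by $1/u=1/s+1/\log n$. On $\mathbb R^n$ we have $\|x\|_s\le\|x\|_u\le e\|x\|_s$. Hence $k^{(n)}_{q,s}(s)\le e\,k_{q,s}(u)$, and $({*}{*}{*})$ applies. $\square$

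**Proof of the upper estimate in Theorem 3:** Order the variables so that $q_m=q_{\max}$. For $r<s\le p$ put
$$\theta(s)=\frac{1/2-1/r}{1/2-1/s}\in(0,1).$$
Then $\gamma=\kappa\,\theta(p)/p'$. By $(*)$ and $(**)$,
$$k^{(n)}_{\vec q,p}(r)\le C\,k^{(n)}_{\vec q,p}(s)^{\theta(s)}, \tag{1}$$
with $C$ independent of $s$.

Suppose first that $\kappa=0$. Fix $s\in(r,p)$ with $s\ge q_i$ for all $i<m$. The two lemmas give $k^{(n)}_{\vec q,p}(s)\le k_{q_m,p}(s)$, which is finite by $({*}{*}{*})$.

Suppose next that some $q_i$ equals $p$. Then $\kappa$ is the number of exponents $q_i>p$. With $s=p$, the lemmas give $k^{(n)}_{\vec q,p}(p)\le C(\log n)^{\kappa/p'}$, and (1) yields the bound $C(\log n)^\gamma$.

In the remaining case, exactly $\kappa$ of the exponents $q_1,\dots,q_{m-1}$ exceed $p$, and the others are less than $p$. Let $1/s=1/p+1/\log\log n$. For large $n$, the number $s$ is greater than $r$ and than all $q_i<p$. The lemmas and $({*}{*}{*})$ give
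$$k^{(n)}_{\vec q,p}(s)\le C\,(\log n)^{\kappa/p'}\log\log n .$$
Since $\theta(s)\le\theta(p)+C/\log\log n$, the assertion follows from (1). $\square$

We turn to forms. We use two elementary inequalities, valid for every normed space $E$. If $q\le p$, $q<\infty$ and $S:L_q\to L_p(E)$ is linear, then Minkowski's inequality gives
$$\|(Sf_j)_j\|_{L_p(\ell_q(E))}\le\Big(\sum_j\|Sf_j\|^q_{L_p(E)}\Big)^{1/q}\le\|S\|\,\|f\|_{q,q}. \tag{2}$$
Taking a one-point measure space, this covers operators $S:L_q\to E$. Moreover, for $V\in L_{q'}(E)$ and every $t\ge1$,
$$\Big\|\Big(\int f_jV\Big)_j\Big\|_{\ell_t(E)}\le\int\|f\|_{\ell_t}\|V\|_E\le\|f\|_{q,t}\,\|V\|_{L_{q'}(E)}. \tag{3}$$

The next proposition provides endpoint estimates which all have the same order of summation, so that they can be interpolated. Interpolating between mixed norms in which one exponent equals $1$ is the method used in [ABPS] for the Bohnenblust–Hille inequality. Here the norms of the inputs vary as well.

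**Proposition 1.3.** *Let $1<q_1\le\dots\le q_m\le\infty$, and let $T$ be an $m$-linear form on $L_{q_1}\times\dots\times L_{q_m}$. For every $i$ and every $1\le t\le2$,*
$$N_T(\bar q_1,\dots,\bar q_{i-1},t,\bar q_{i+1},\dots,\bar q_m)\le C\,\|T\| .$$

**Proof:** Let $l$ be the number of exponents which are at most $2$.

*The case $i\le l$.* Fix norm-one functions in the first $i-1$ variables. Regard $T$ as an operator in the variables $i+1,\dots,m$ with values in $L_{q_i'}$. By $(*)$ it has an $\ell_2$-valued extension in the variables $l+1,\dots,m$, if there are any. Next apply (2) to the variables $l,l-1,\dots,i+1$, in this order. This is allowed because their exponents are at most $2\le q_i'$. The resulting array $V$ satisfies
$$\|V\|_{L_{q_i'}(E)}\le C\|T\|\prod_{a>i}\|f^a\|_{q_a,\bar q_a},\qquad E=\ell_{(\bar q_{i+1},\dots,\bar q_m)} .$$
Inequality (3) inserts the family $f^i$ and gives the estimate in $\ell_t(E)$. Finally apply (2), on a one-point space, to the variables $i-1,\dots,1$.

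*The case $i>l$.* Fix norm-one functions in the first $l$ variables. Regard $T$ as an operator in the variables $a>l$, $a\ne i$, with values in $L_{q_i'}$. By $(*)$ and (3) we obtain the estimate in $\ell_t(\ell_2)$, where $j_i$ is the outer index. Since $t\le2$, Minkowski's inequality shows that moving $j_i$ inwards to its proper place does not increase the norm. It remains to apply (2), on a one-point space, to the variables $l,\dots,1$. $\square$

**Proof of sufficiency in Theorem 4:** The case $r=\infty$ is trivial. Together with $(*)$ and $(**)$ it gives all $r\ge2$.

Let $r<2$. A variable with $q_i\le r$ has $\tau_i=0$. It can be summed last at no cost, because $(\sum_j\|f^i_j\|_{q_i}^r)^{1/r}\le\|f^i\|_{q_i,r}$. So we may assume that $r<q_1\le\dots\le q_m$.

Put $\vec r^{\,(0)}=(\bar q_1,\dots,\bar q_m)$, and let $\vec r^{\,(i)}$ be the same vector with its $i$-th entry replaced by $1$. Proposition 1.3 gives $N_T(\vec r^{\,(a)})\le C\|T\|$ for $0\le a\le m$. Let $\tau_0=1-\sum_{i\ge1}\tau_i\ge0$. The $i$-th coordinate of $\sum_{a=0}^m\tau_a/\vec r^{\,(a)}$ is
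$$\tau_i+\frac{1-\tau_i}{\bar q_i}=\frac1r .$$
Hence $(**)$ gives $N_T(r,\dots,r)\le C\|T\|$. $\square$

## 2. Operators without vector-valued extensions

We test the inequality on an operator which carries one system of random variables onto another. Such an operator is a coefficient map followed by a synthesis map, and each factor is controlled by a moment inequality. This is a standard device; it is applied in [J] to Gaussian variables and the coordinate functionals of a convex body. Our variables are sparse, as in Rosenthal's work [R]. We use many degrees of sparsity at once, and arrange that many combinations of them produce the same output. A related logarithm is familiar from multiple stable sums [KW].

In the construction, finite sets carry the uniform probability measure. Let $n=2^K$, $J=\{1,\dots,n\}$ and $\Omega=J\times\{-1,1\}^n$. For $1\le\ell\le K$ divide $J$ into blocks of size $2^\ell$, and let $I_\ell(j)$ be the block containing $j$. Define
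$$\xi_{\ell,j}(t,\varepsilon)=\varepsilon_j\,1_{I_\ell(j)}(t),\qquad (A_\ell F)(j)=\frac n{2^\ell}\int_\Omega F\,\xi_{\ell,j}.$$
For fixed $\ell$ the $\xi_{\ell,j}$ are orthogonal, and $\|\xi_{\ell,j}\|_1=\|\xi_{\ell,j}\|_2^2=2^\ell/n$. Writing $e_j$ for the indicator function of a point $j$, we have
$$A_\ell\,\xi_{\ell,j}=e_j,\qquad \sum_j|\xi_{\ell,j}|^r=2^\ell\quad\text{everywhere on }\Omega. \tag{4}$$
Moreover,
$$\|A_\ell:L_s(\Omega)\to L_s(J)\|\le2^{-\ell/s}\qquad(2\le s\le\infty). \tag{5}$$
This is Bessel's inequality for $s=2$ and is obvious for $s=\infty$. Both bounds hold for complex functions, so the Riesz–Thorin theorem gives the other values of $s$.

If the inputs have more than $p$ moments, the different scales behave in $L_p$ as if they were disjoint. The proof is the usual argument from real interpolation.

**Lemma 2.1.** *Let $2<p<q<\infty$. For $F_\ell\in L_q(\Omega)$ and functions $v_\ell$ in an arbitrary $L_p$-space,*
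$$\Big\|\sum_\ell2^{\ell/p}A_\ell F_\ell\otimes v_\ell\Big\|_p\le C(p,q)\Big(\sum_\ell\|F_\ell\|_q^p\,\|v_\ell\|_p^p\Big)^{1/p}.$$

**Proof:** By Fubini's theorem we may assume that the $v_\ell$ are scalars, and then absorb them into the $F_\ell$. Put $b_\ell=\|F_\ell\|_q$ and $u=\sum_\ell2^{\ell/p}A_\ell F_\ell$, and let $u^*$ be the decreasing rearrangement of $|u|$.

For $i\in\mathbb Z$ write $u=u_1+u_2$, where $u_1$ contains the terms with $\ell\le i$. Then
$$u^*(2^{1-i})\le u_1^*(2^{-i})+u_2^*(2^{-i})\le2^{i/q}\|u_1\|_q+2^{i/2}\|u_2\|_2 .$$
By (5) and $\|F_\ell\|_2\le b_\ell$,
$$2^{-i/p}u^*(2^{1-i})\le\sum_{\ell\le i}2^{-(i-\ell)(\frac1p-\frac1q)}b_\ell+\sum_{\ell>i}2^{-(\ell-i)(\frac12-\frac1p)}b_\ell .$$
The right side is the convolution of $b$ with a summable sequence. Therefore
$$\|u\|_p^p\le\sum_{i\in\mathbb Z}2^{1-i}u^*(2^{1-i})^p\le C(p,q)^p\sum_\ell b_\ell^p .\qquad\square$$

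Next we define the synthesis maps. Let $\kappa\ge1$, and let $0\le\lambda\le K$ be an integer. Divide $J^{\kappa+1}$ into $2^\lambda$ classes of equal size. For each class $\alpha$ take a uniformly distributed point $\sigma_\alpha$ of that class and a random sign $\delta_\alpha$, all independent. For $z:J^{\kappa+1}\to\mathbb R$ put
$$B_\lambda z=\sum_\alpha\delta_\alpha\,z(\sigma_\alpha).$$
Rosenthal's inequality [R] states that independent mean zero variables satisfy
$$\Big\|\sum X_\alpha\Big\|_p\le C_p\Big[\Big(\sum\|X_\alpha\|_2^2\Big)^{1/2}+\Big(\sum\|X_\alpha\|_p^p\Big)^{1/p}\Big]\qquad(2<p<\infty).$$
Since $\sum_\alpha\mathbb E|z(\sigma_\alpha)|^s=2^\lambda\|z\|_s^s$, it gives
$$\|B_\lambda z\|_p\le C\big(2^{\lambda/2}\|z\|_2+2^{\lambda/p}\|z\|_p\big). \tag{6}$$
Exactly $2^\lambda$ distinct points are selected, so
$$\sum_{\mathbf j\in J^{\kappa+1}}|B_\lambda e_{\mathbf j}|^r=2^\lambda\quad\text{everywhere}. \tag{7}$$

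**Proposition 2.2.** *Let $2<r<p<q<\infty$, let $\kappa\ge1$, and define $\gamma$ from $\kappa$ as in Theorem 3. For every large integer $L$ and $n=2^{(\kappa+1)L}$ there are probability spaces $\Omega'$ and $\Sigma$, a nonzero $(\kappa+1)$-linear operator*
$$T:L_q(\Omega')^\kappa\times L_p(\Omega')\to L_p(\Sigma),$$
*and functions $f_1,\dots,f_n$ on $\Omega'$ such that, everywhere,*
$$\sum_j|f_j|^r=1\qquad\text{and}\qquad\Big(\sum_{j_1,\dots,j_{\kappa+1}}|T(f_{j_1},\dots,f_{j_{\kappa+1}})|^r\Big)^{1/r}\ge c\,L^\gamma\,\|T\| .$$
*The constant $c>0$ does not depend on $L$.*

**Proof:** Put $K=(\kappa+1)L$. Let $h\ge0$ be the largest integer with
$$2^{h(\frac12-\frac1p)}\le L^{\kappa/p'}. \tag{8}$$
For large $L$ we have $h\le\kappa L$.

Let $\Omega'=\{1,\dots,K\}\times\Omega$, and write a function on $\Omega'$ as $F=(F_\ell)_{\ell=1}^K$. For $\boldsymbol\ell=(\ell_1,\dots,\ell_\kappa)\in\{1,\dots,L\}^\kappa$ put $|\boldsymbol\ell|=\sum_i\ell_i$. Let $\lambda$ run through the $L$ integers $\kappa L+1,\dots,K$. Then $1\le\lambda-|\boldsymbol\ell|\le K$. Given functions $F^1,\dots,F^\kappa,G$ on $\Omega'$, we can therefore define a function on $J^{\kappa+1}$ by
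$$z_\lambda=\sum_{\boldsymbol\ell}A_{\ell_1}F^1_{\ell_1}\otimes\dots\otimes A_{\ell_\kappa}F^\kappa_{\ell_\kappa}\otimes A_{\lambda-|\boldsymbol\ell|}G_{\lambda-|\boldsymbol\ell|}.$$
Let $\Sigma$ be the disjoint union of the probability spaces underlying the maps $B_{\lambda-h}$, each with weight $1/L$. Set
$$T(F^1,\dots,F^\kappa,G)=(B_{\lambda-h}\,z_\lambda)_\lambda .$$

We first estimate $\|T\|$. Assume $\|F^i\|_q\le1$ and $\|G\|_p\le1$, and put
$$x_{\boldsymbol\ell}=\prod_{i=1}^\kappa\|F^i_{\ell_i}\|_q,\qquad y_\ell=\|G_\ell\|_p .$$
Since $K^{-1}\sum_\ell\|F^i_\ell\|_q^s\le1$ for $1\le s\le q$, we have
$$\sum_{\boldsymbol\ell}x_{\boldsymbol\ell}\le K^\kappa,\qquad\sum_{\boldsymbol\ell}x_{\boldsymbol\ell}^p\le K^\kappa,\qquad\sum_\ell y_\ell^p\le K. \tag{9}$$
In each term of $z_\lambda$ the $\kappa+1$ scales add up to $\lambda$. Hence the triangle inequality and (5) with $s=2$ give
$$2^{\lambda/2}\|z_\lambda\|_2\le\sum_{\boldsymbol\ell}x_{\boldsymbol\ell}\,y_{\lambda-|\boldsymbol\ell|}.$$
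For the $L_p$-norm, distribute the factor $2^{\lambda/p}$ among the scales in the same way. Apply Lemma 2.1 successively to $\ell_1,\dots,\ell_\kappa$, and then (5) with $s=p$ to the last factor. This yields
$$2^{\lambda/p}\|z_\lambda\|_p\le C\Big(\sum_{\boldsymbol\ell}x_{\boldsymbol\ell}^p\,y_{\lambda-|\boldsymbol\ell|}^p\Big)^{1/p}.$$
Now take $p$-th means over $\lambda$. By Minkowski's inequality and (9), the means of the two right sides are at most
$$K^\kappa(K/L)^{1/p}\qquad\text{and}\qquad CK^{\kappa/p}(K/L)^{1/p}.$$
Since $K/L=\kappa+1$, we conclude from (6) and (8) that
$$\|T\|\le C\big(2^{-h/2}L^\kappa+2^{-h/p}L^{\kappa/p}\big)\le C\,2^{-h/2}L^\kappa. \tag{10}$$

As test functions take $f_j=(2^{-\ell/r}\xi_{\ell,j})_{\ell=1}^K$. By (4), $\sum_j|f_j|^r=1$. Insert $f_{j_1},\dots,f_{j_{\kappa+1}}$ and write $\mathbf j=(j_1,\dots,j_{\kappa+1})$. Again by (4), each of the $L^\kappa$ terms of $z_\lambda$ equals $2^{-\lambda/r}e_{\mathbf j}$. By (7), on the part of $\Sigma$ with index $\lambda$,
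$$\Big(\sum_{\mathbf j}|T(f_{j_1},\dots,f_{j_{\kappa+1}})|^r\Big)^{1/r}=L^\kappa\,2^{-\lambda/r}\,2^{(\lambda-h)/r}=L^\kappa\,2^{-h/r}.$$
By (10) this is at least $c\,2^{h(1/2-1/r)}\|T\|$. The maximality of $h$ in (8) gives $2^{h(1/2-1/r)}\ge c\,L^\gamma$. $\square$

**Proof of the lower estimate in Theorem 3:** There is nothing to prove for $\kappa=0$. Otherwise, by the definition of $\kappa$, we can order the variables so that $q_1,\dots,q_\kappa>p$ and $q_{\kappa+1}\ge p$. Apply Proposition 2.2 with $q=\min(q_1,\dots,q_\kappa,2p)$.

Since $\Omega'$ is a probability space, the norm of $T$ does not increase when we restrict it to $L_{q_1}\times\dots\times L_{q_{\kappa+1}}$. The test family has norm $1$ in every $L_{q_i}(\ell_r^n)$. In each remaining variable we use a one-point measure space, on which the operator acts by scalar multiplication, and the family $(1,0,\dots,0)$.

Thus $k^{(n)}_{\vec q,p}(r)\ge cL^\gamma$ for $n=2^{(\kappa+1)L}$. The constants are nondecreasing in $n$, so the estimate holds for all large $n$. This completes the proofs of Theorems 2 and 3. $\square$

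**Remark 2.3.** The exponents in Proposition 2.2 cannot be lowered. Take $\kappa=1$. The inequality fails on $L_q\times L_p$ for every $q>p$. It holds on $L_p\times L_p$ by Theorem 1, and on $L_q\times L_s$ for every $s<p$ by Theorem 2.

For $p=\infty$ we use random forms, as in [CMO, Proposition 1.7]. To obtain the exact condition, we choose a different dimension in each variable.

**Proof of necessity in Theorem 4:** Assume that $k_{\vec q,\infty}(r)<\infty$, and let $N\ge1$. Put $n_i=\lceil N^{\bar q_i'}\rceil$ if $\bar q_i>r$, and $n_i=1$ otherwise. On $\ell_{q_1}^{n_1}\times\dots\times\ell_{q_m}^{n_m}$ consider the form
$$T(x^1,\dots,x^m)=\sum_{\mathbf j}g_{\mathbf j}\,x^1_{j_1}\cdots x^m_{j_m}$$
with independent standard Gaussian coefficients.

The unit ball of $\ell_{q_i}^{n_i}$ has Euclidean radius $R_i=n_i^{1/\bar q_i-1/q_i}$. For $x^i,y^i$ in these balls, a telescoping sum gives
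$$\|x^1\otimes\dots\otimes x^m-y^1\otimes\dots\otimes y^m\|_2^2\le m\sum_i\|x^i-y^i\|_2^2\prod_{a\ne i}R_a^2 .$$
Let $g^i$ be independent standard Gaussian vectors in $\mathbb R^{n_i}$. The right side is the squared increment of the Gaussian process $\sqrt m\sum_i\langle g^i,x^i\rangle\prod_{a\ne i}R_a$. As in the proof of Chevet's inequality, the Sudakov–Fernique comparison theorem [LT, section 3.3] yields
$$\mathbb E\|T\|\le\sqrt m\sum_i\mathbb E\|g^i\|_{q_i'}\prod_{a\ne i}R_a .$$
If $\bar q_i>r$, then $q_i'<\infty$ and
$$\mathbb E\|g^i\|_{q_i'}\le Cn_i^{1/q_i'}=CR_i\,n_i^{1/\bar q_i'}\le CR_iN .$$
The bound $CR_iN$ is trivial when $n_i=1$. Hence $\mathbb E\|T\|\le CN\prod_iR_i$.

Apply the Marcinkiewicz–Zygmund inequality to the unit vector bases, for which $\|f^i\|_{q_i,r}=n_i^{1/q_i}$, and take expectations:
$$c\prod_in_i^{1/r}\le\mathbb E\Big(\sum_{\mathbf j}|g_{\mathbf j}|^r\Big)^{1/r}\le CN\prod_iR_i\,n_i^{1/q_i}=CN\prod_in_i^{1/\bar q_i}.$$
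Since $n_i^{1/r-1/\bar q_i}\ge N^{\tau_i}$, we obtain $N^{\tau_1+\dots+\tau_m}\le CN$ for all $N$. Thus $\sum_i\tau_i\le1$. $\square$

Recall that an $m$-linear form is called multiple $r$-summing if $\|Tf\|_{\ell_r}$ is bounded by a constant times the product of the weak $\ell_r$-norms of the families $f^i$. In $L_\infty$ the weak $\ell_r$-norm of $f$ is $\|f\|_{\infty,r}$. Theorem 4 and the closed graph theorem therefore give the following.

**Corollary 2.4.** *Every bounded $m$-linear form on a product of infinite-dimensional $L_\infty$-spaces is multiple $r$-summing if and only if $r\ge\frac{2m}{m+1}$.*

## References

[ABPS] N. Albuquerque, F. Bayart, D. Pellegrino, J. B. Seoane-Sepúlveda, *Sharp generalizations of the multilinear Bohnenblust–Hille inequality*, J. Funct. Anal. 266 (2014).

[BL] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.

[BPV] F. Bombal, D. Pérez-García, I. Villanueva, *Multilinear extensions of Grothendieck's theorem*, Q. J. Math. 55 (2004).

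[CMO] D. Carando, M. Mazzitelli, S. Ombrosi, *Multilinear Marcinkiewicz–Zygmund inequalities*, J. Fourier Anal. Appl. 25 (2019). Numbering as in arXiv:1611.08284.

[DJ] A. Defant, M. Junge, *Best constants and asymptotics of Marcinkiewicz–Zygmund inequalities*, Studia Math. 125 (1997).

[GM] L. Grafakos, J. M. Martell, *Extrapolation of weighted norm inequalities for multivariable operators and applications*, J. Geom. Anal. 14 (2004).

[J] M. Junge, *Hyperplane conjecture for quotient spaces of $L_p$*, Forum Math. 6 (1994).

[KW] S. Kwapień, W. A. Woyczyński, *Random Series and Stochastic Integrals: Single and Multiple*, Birkhäuser, 1992.

[LT] M. Ledoux, M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.

[MZ] J. Marcinkiewicz, A. Zygmund, *Quelques inégalités pour les opérations linéaires*, Fund. Math. 32 (1939).

[R] H. P. Rosenthal, *On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables*, Israel J. Math. 8 (1970).

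2020 Mathematics Subject Classification: 47H60, 46E30, 46B09.

Key words: Marcinkiewicz–Zygmund inequality, multilinear operator, vector-valued extension, multiple summing form.
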